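\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bS{\mathbf{S}}
\def\bZ{\mathbf{Z}}
\def\by{\mathbf{y}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\pa{\partial}
\def\1{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\no{\noindent}
\def\proof{\noindent{\bf Proof\quad}}
\def\qed{\hfill\vrule width.25cm height.25cm depth0cm\smallskip}

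\begin{document}

\title{\bf A central limit theorem for obstacle problems on Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The value $V$ of the mean field optimal stopping problem is the viscosity solution of an obstacle equation on Wasserstein space, and it is the limit of the values $V^N$ of multiple stopping problems for $N$ interacting particles. We determine the first correction in this limit. The data are smooth and periodic, the volatility is nondegenerate and does not depend on the law, and no concavity is assumed. We prove that $-C/N\le V^N-V\le C/\sqrt N$ in every dimension, and that $\sqrt N(V^N-V)$ converges for i.i.d.\ initial states. The limit is the value of a new control problem, in which one chooses among the optimal mean field flows, progressively in time, while observing Gaussian fluctuations. It vanishes if and only if $V$ is differentiable along all optimal flows, and its optimizers describe the flows that the particle system selects.
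\end{abstract}

\no{\bf MSC2020.} 60G40, 49N80, 35Q89, 60F05, 35R35.

\vspace{3mm}
\no{\bf Keywords.} Mean field optimal stopping, obstacle problems, rate of convergence, central limit theorem, selection principle.

\section{Introduction}

Mean field optimal stopping was introduced by Talbi, Touzi \& Zhang \cite{TTZ1} as a model for a planner who decides when to stop each of $N$ interacting diffusions, with $N$ large. Its value function $V$ satisfies an obstacle equation on Wasserstein space. Since $V$ need not be smooth, these authors built a viscosity theory for the equation in \cite{TTZ2}, and used it in \cite{TTZ3} to show that the values $V^N$ of the particle problems converge to $V$. Cardaliaguet, Jackson \& Souganidis \cite{CJS} proved convergence in a model where the planner also controls the drift; see He \cite{He} and Bayraktar, Ekren \& He \cite{BEH} for other variants of the problem. The proofs in \cite{TTZ3,CJS} rest on compactness and uniqueness, and they leave three questions open. How large is $V^N-V$? Which of the optimal mean field flows does the particle system follow? And do the singularities of $V$, which are the reason for the viscosity theory, matter for finite $N$? We answer these questions for smooth data.

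More is known in mean field control. After the algebraic rate of Cardaliaguet, Daudin, Jackson \& Souganidis \cite{CDJS}, Daudin, Delarue \& Jackson \cite{DDJ} obtained the rate $N^{-1/2}$ for regular data, and Munoz \cite{Munoz} found the optimal rate, which depends on the dimension, for Lipschitz data. Cardaliaguet, Jackson, Mimikos-Stamatopoulos \& Souganidis \cite{CJMS} proved the rate $1/N$ on the open and dense set of regularity discovered by Cardaliaguet \& Souganidis \cite{CS}. Two features of the regular theory disappear for stopping problems. First, the functional derivative of $V$ now solves an obstacle problem, so it is in general no better than $C^{1,1}$, however smooth the data are. In high dimension, empirical measures tested against the unit ball of $C^{1,1}$ converge only at the rate $N^{-2/d}$. Second, optimal flows may branch after the initial time, which does not happen in the setting of \cite{CS}.

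Our main results are the estimate and the expansion
\begin{equation}\label{main}
-\frac CN\le V^N(t,\by)-V(t,m_\by)\le\frac C{\sqrt N},
\qquad
\bar V^N(m)=V(0,m)+\frac{\Gamma(m)}{\sqrt N}+o\Big(\frac1{\sqrt N}\Big);
\end{equation}
see Theorems \ref{thm-rate} and \ref{thm-clt}. Here $\by$ is any configuration of $N$ particles, $m_\by$ is its empirical measure, and $\bar V^N(m)$ is the value for i.i.d.\ initial states with an arbitrary law $m$. The drift and the rewards may depend on the law of the stopped process, and nothing is assumed on the set of optimal flows, which may be uncountable. The constant $\Gamma(m)$ is the value of a stochastic control problem on this set: the planner travels along an optimal flow, observes the Gaussian fluctuations of the population, and uses them to decide which branch to take. Limits of optimally stopped particle systems solve this second problem. Finally, Theorem \ref{thm-diff} shows that $\Gamma(m)=0$ exactly when $V$ is differentiable along every optimal flow issued from $m$.

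For the upper bound we compare each realization of the particle system with a mean field flow, as Munoz \cite{Munoz} does by a different construction. Our flow maximizes a penalized problem, in the spirit of the convolution argument of \cite{DDJ}. Its adjoint state solves a finite dimensional obstacle problem, and the error is bounded by a martingale field evaluated at this random adjoint state. The key point is that the adjoint states, although they have few derivatives, form a set of small metric entropy. A similar observation on dual potentials was used in optimal transport by Hundrieser, Staudt \& Munk \cite{HSM}. The static ancestor of the expansion in \eqref{main} is the theorem of Shapiro \cite{Shapiro} on sampled optimization problems, whose limit is the extremum of a Gaussian field over the set of optimizers. Selection by small noise was studied for a linear quadratic mean field game by Delarue \& Foguen Tchuendom \cite{DFT}, and Gaussian control problems appear as corrections to fluid limits of restless bandits in Yan, Wang \& Ying \cite{YWY}.

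Our setting is narrower than that of \cite{TTZ2}: the data are smooth and periodic, and the volatility is nondegenerate and independent of the law. We do not treat common noise.

In \S\ref{sect-form} we formulate the two problems and derive the adjoint equation. The main results are proved in \S\ref{sect-main}. In \S\ref{sect-ex} we give examples, one of which shows that the rate $N^{-1/2}$ is attained. The appendix contains the proofs of the auxiliary lemmas.

\vspace{3mm}
\no{\bf Notations.} Let $\T:=(\R/2\pi\mathbb Z)^d$, $\bS:=\T\times\{0,1\}$, and let $\cP(\bS)$ be the set of probability measures on $\bS$. We write $\la\f,m\ra:=\int\f\,dm$. Fix
$$n:=5d+2,\qquad \kappa:=1/(2n+1).$$
Let $H$ be the Sobolev space $H^n(\bS)$, which embeds in $C^3$. Its norm is $|\cdot|_H$, and we use the same symbol for vector fields on $\T$. The norm $\|\cdot\|$ of the dual space $H^*$ metrizes weak convergence on $\cP(\bS)$. By mollifying $\f$ at the scale $\|m-m'\|^{2\kappa}$ one gets
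\begin{equation}\label{interp}
|\la\f,m-m'\ra|\le C|\f|_{C^{1/2}}\|m-m'\|^\kappa,\qquad m,m'\in\cP(\bS).
\end{equation}
Constants may depend on $d$ and on the data, but never on $N$ or on the initial condition.

\section{The obstacle problem and its particle approximation}\label{sect-form}

\subsection{Formulation}

Let $T<\infty$, $(b,f):[0,T]\times\T\times\cP(\bS)\to\R^d\times\R$, $\sigma:[0,T]\times\T\to\R^{d\times d}$ and $g:\cP(\bS)\to\R$. We make the following standing assumption.

\begin{assum}\label{assum}
{\rm (i)} $\sigma$ is smooth, symmetric and positive definite.

\no{\rm (ii)} Each of $\f=b,f,g$ has a linear functional derivative $\delta_m\f$. The functions $\f$ and $\delta_m\f$ are smooth in their finite dimensional variables. They and their derivatives in these variables are bounded, and Lipschitz continuous in $m$ for $\|\cdot\|$.
\end{assum}

This covers smooth functions of $(t,x)$ and of finitely many integrals $\int\psi(x,y)m(dy)$ with smooth kernels $\psi$.

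A \emph{policy} from $(t,m)$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $W$, an $\cF_t$-measurable state $Y_{t-}=(X_t,I_{t-})$ with law $m$, and a stopping time $\tau\in[t,T]$ which equals $t$ on $\{I_{t-}=0\}$. The state process $Y=(X,I)$ and its \emph{flow} $\mu$ are given by
\begin{equation}\label{state}
dX_s=I_s\big[b(s,X_s,\mu_s)ds+\sigma(s,X_s)dW_s\big],\qquad I_s=\1_{\{s<\tau\}},\qquad \mu_s=\P\circ Y_s^{-1},
\end{equation}
with $\mu_{t-}:=m$. Setting $F(s,m):=\int f(s,x,m)m(dx,1)$, we define
$$
V(t,m):=\sup\Phi(\mu),\qquad \Phi(\mu):=\int_t^TF(s,\mu_s)ds+g(\mu_T),
$$
where the supremum is over all policies. This is the value function of \cite{TTZ1,TTZ2} for periodic data.

An \emph{$N$-particle system} is defined in the same way, with independent Brownian motions $W^i$ and stopping times $\tau^i$ of a common filtration:
\begin{equation}\label{particles}
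dX^i_s=I^i_s\big[b(s,X^i_s,\mu^N_s)ds+\sigma(s,X^i_s)dW^i_s\big],\qquad I^i_s=\1_{\{s<\tau^i\}},\qquad \mu^N_s=\frac1N\sum_{i=1}^N\delta_{Y^i_s}.
\end{equation}
For $\by\in\bS^N$, $V^N(t,\by)$ is the supremum of $\E\Phi(\mu^N)$ over the systems with initial states $\by$. Similarly, $\bar V^N(m)$ is the supremum over the systems which start at time $0$ from i.i.d.\ states with law $m$. We say that a system \emph{starts from $m$} if its initial states are either i.i.d.\ with law $m$, or deterministic with empirical measure $m$.

From now on $t=0$. This is no restriction, as our constants depend on the horizon only through an upper bound. Let $\lambda:=ds+\delta_T$ on $[0,T]$ and, for $k:[0,T]\to H$,
$$
\lla k,\mu\rra:=\int\la k_s,\mu_s\ra\lambda(ds),\qquad \varrho(\mu,\mu'):=\int\|\mu_s-\mu'_s\|\lambda(ds).
$$
Put $D\Phi(\mu)_s:=\delta_mF(s,\mu_s)$ for $s<T$, and $D\Phi(\mu)_T:=\delta_mg(\mu_T)$. Then
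\begin{equation}\label{taylor}
\big|\Phi(\mu')-\Phi(\mu)-\lla D\Phi(\mu),\mu'-\mu\rra\big|\le C\int\|\mu'_s-\mu_s\|^2\lambda(ds).
\end{equation}

Let $\cM(m)$ be the set of flows of policies from $(0,m)$, and $\cO(m)$ the subset of optimal flows. By \cite[Proposition 2.2]{TTZ1}, both sets are nonempty and compact for $\varrho$. By \cite[Theorem 2.3]{TTZ1} and its proof, policies can be pasted at a deterministic time $s$, and dynamic programming holds. Thus, for $\nu\in\cO(m)$, the optimal flows from $(s,\nu_{s-})$ are the restrictions of those $\nu'\in\cO(m)$ which agree with $\nu$ on $[0,s)$.

We also use three elementary facts.

$\bullet$ By It\^o's formula, $\|\mu_s-\mu_r\|\le C(s-r+\P(r<\tau\le s))$ for $r<s$. So flows of policies have total variation at most $C$ in $H^*$.

$\bullet$ Suppose that a policy is replaced by another one with probability $\e$, or that $\P$ is multiplied by an $\cF_0$-measurable density within $\e$ of $1$. By Gronwall's lemma, the flow moves by at most $C\e$, uniformly in time.

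$\bullet$ Every flow is generated by a \emph{rule}, that is, a stopping time which is a nonanticipative function of $(Y_{0-},W)$ and of independent uniform variables. Indeed, $s\mapsto\P(\tau\le s\,|\,Y_{0-},W)$ is adapted to $(Y_{0-},W)$, and one may stop when it reaches a uniform level.

\subsection{The frozen obstacle problem}

Let $\beta:[0,T]\to H^n(\T)^d$ and $k:[0,T]\to H$ be bounded and measurable. Let $X^{s,x}$ be the diffusion with generator $\cL^\beta:=\beta\cdot\pa_x+\frac12\sigma^2:\pa^2_{xx}$. We define $v=v^{\beta,k}$ on $[0,T]\times\bS$ by $v(s,x,i)=v_i(s,x)$, where
$$
v_0(s,x):=\int_{[s,T]}k_r(x,0)\lambda(dr),\qquad
v_1(s,x):=\sup_{s\le\tau\le T}\E\Big[\int_s^\tau k_r(X^{s,x}_r,1)dr+v_0(\tau,X^{s,x}_\tau)\Big].
$$
We call this the frozen problem. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem-frozen}
Assume $\sup_s|\beta_s|_H\le R$.

\no{\rm (i)} $v_1\in W^{1,2}_p$ for all $p<\infty$, and
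$\min\{-(\pa_t+\cL^\beta)v_1-k(\cdot,1),\ v_1-v_0\}=0$ a.e.
For $\alpha<1$, the parabolic $C^\alpha$ norm of $\pa_xv_1$ is at most $C_{\alpha,R}\sup_s|k_s|_H$. Moreover, with $p_0:=2d+4$,
\begin{equation}\label{causal}
|\pa_xv_1(s,\cdot)|_{C^{1/2}}\le C_R\big(|k_T|_H+|k|_{L^{p_0}(s,T;H)}\big).
\end{equation}
{\rm (ii)} If $k,\beta',k'$ are also bounded by $R$, then
$$
|v^{\beta,k}-v^{\beta',k'}|_\infty\le C_R\sup_s\Big(\Big|\int_s^T(\beta_r-\beta'_r)dr\Big|_{C^2}+\Big|\int_{[s,T]}(k_r-k'_r)\lambda(dr)\Big|_{C^2}\Big).
$$
\end{lem}

Consider a stopped process as in \eqref{state}, with an arbitrary bounded adapted drift $\tilde b$. The It\^o--Krylov formula \cite[\S2.10]{Krylov} gives
\begin{equation}\label{ito}
v(s,Y_s)+\int_0^sk_r(Y_r)dr=v(0,Y_{0-})+\int_0^sI_r\,\pa_xv_1\cdot\big[(\tilde b_r-\beta_r)dr+\sigma dW_r\big]-A_s,
\end{equation}
where the integrands are evaluated at $(r,X_r)$, and $A$ is nonnegative and nondecreasing. At $s=T$, the left side equals $\int k_r(Y_r)\lambda(dr)$. If $\tilde b=\beta$, then $\tau$ is optimal for the frozen problem if and only if $A\equiv0$.

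\subsection{The adjoint equation}

For a flow $\mu$, define
$$
\beta^\mu_s:=b(s,\cdot,\mu_s),\qquad
\Lambda_s(\mu,v):=\int_\T\delta_mb(s,x,\mu_s,\cdot)\cdot\pa_xv_1(s,x)\,\mu_s(dx,1)\in H .
$$
Note that $\Lambda_T=0$. The following is a maximum principle, obtained by the usual linearization; see Carmona \& Delarue \cite[Chapter 6]{CD} for controlled dynamics, and Bertucci \cite{Bertucci} for the related system in potential stopping games.

\begin{prop}\label{prop-adj}
Let $\mu\in\cM(m)$, and let $q:[0,T]\to H$ be bounded and measurable. Assume that, for some constant $c$,
\begin{equation}\label{foc}
\lla q,\mu'-\mu\rra\le c\int\|\mu'_s-\mu_s\|^{1+\kappa}\lambda(ds)\qquad\mbox{for all }\mu'\in\cM(m).
\end{equation}
Then there is a unique bounded $k$ such that $v=v^{\beta^\mu,k}$ satisfies
\begin{equation}\label{adjoint}
k=q+\Lambda(\mu,v)\qquad\mbox{and}\qquad \lla k,\mu\rra=\la v(0,\cdot),m\ra .
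\end{equation}
Moreover, $|k_s|_H\le|q_s|_H+C\int_{[s,T]}|q_r|_H\lambda(dr)$, where $C$ depends only on the data.
\end{prop}

\proof {\it Step 1.} Fix a policy with flow $\mu$. Let $J$ be the Jacobian of $X$ with respect to its initial position, $\mu$ and $\tau$ being fixed. For bounded $k$, set
$$
P^k_s:=\int_{[s,T]}(J_rJ_s^{-1})^\top\pa_xk_r(Y_r)\lambda(dr),\qquad
\Xi^k_s:=I_s\,\delta_mb(s,X_s,\mu_s,\cdot)\cdot P^k_s\in H .
$$
We have $\Xi^k_T=0$ and $|\E\Xi^k_s|_H\le C\int_{[s,T]}|k_r|_H\lambda(dr)$. Hence the linear Volterra equation
\begin{equation}\label{volterra}
k=q+\E\Xi^k
\end{equation}
has a unique bounded solution, and it satisfies the stated bound.

Let $\mu'$ be any progressively measurable $\cP(\bS)$-valued process. Let $Y'=(X',I)$ solve the SDE in \eqref{state} with $\mu'$ in place of $\mu$, and with the same $(Y_{0-},W,\tau)$. Put $\epsilon^4:=\E\int_0^T\|\mu'_s-\mu_s\|^4ds$. Then $\E\sup_r|X'_r-X_r|^4\le C\epsilon^4$. The process
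$$
X'_r-X_r-J_r\int_0^rJ_s^{-1}I_s\la\delta_mb(s,X_s,\mu_s,\cdot),\mu'_s-\mu_s\ra ds
$$
solves a linear SDE with bounded coefficients and with source terms of order $|X'-X|^2+\|\mu'-\mu\|^2$. Its supremum thus has $L^2$ norm at most $C\epsilon^2$. By Taylor's formula and Fubini's theorem,
\begin{equation}\label{linear}
\E\Big|\int\big[k_r(Y'_r)-k_r(Y_r)\big]\lambda(dr)-\int_0^T\la\Xi^k_s,\mu'_s-\mu_s\ra ds\Big|\le C\epsilon^2\sup_s|k_s|_H .
\end{equation}

{\it Step 2.} Let $k$ solve \eqref{volterra}, and $v:=v^{\beta^\mu,k}$. Given $m'\in\cP(\bS)$, take an optimal stopping time for the frozen problem with initial law $m'$. Use it with probability $\e$, and use the given policy otherwise. The resulting flow $\mu^\e\in\cM((1-\e)m+\e m')$ is within $C\e$ of $\mu$. By \eqref{linear} and \eqref{volterra},
$$
\lla k,\mu^\e\rra=(1-\e)\big[\lla k,\mu\rra+\lla k-q,\mu^\e-\mu\rra\big]+\e\la v(0,\cdot),m'\ra+O(\e^2),
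$$
and therefore
\begin{equation}\label{mixture}
\lla q,\mu^\e-\mu\rra=\e\big[\la v(0,\cdot),m'\ra-\lla k,\mu\rra\big]+O(\e^2).
\end{equation}
For $m'=m$, the bracket equals $\E A_T\ge0$ by \eqref{ito}, and it is nonpositive by \eqref{foc}. This proves the second identity in \eqref{adjoint}.

{\it Step 3.} Let $k$ be any bounded function which satisfies that identity. Then $A\equiv0$, so
$v_1(s,X_s)=\E[\int_{[s,T]}k_r(Y_r)\lambda(dr)|\cF_s]$ on $\{\tau>s\}$. Restarting from $X_s+h$ with the same $\tau$, we obtain on this event
$$
v_1(s,X_s+h)\ge v_1(s,X_s)+h\cdot\E[P^k_s|\cF_s]-C|h|^2,\qquad h\in\R^d .
$$
As $v_1(s,\cdot)$ is $C^1$, it follows that $I_s\pa_xv_1(s,X_s)=I_s\E[P^k_s|\cF_s]$, and so $\Lambda(\mu,v)=\E\Xi^k$. For such $k$, the first identity in \eqref{adjoint} is thus equivalent to \eqref{volterra}. This gives existence and uniqueness. \qed

By \eqref{taylor}, the proposition applies to every $\nu\in\cO(m)$, with $q=D\Phi(\nu)$. We denote the solution by $(k^\nu,v^\nu)$, and call $v^\nu$ the \emph{adjoint state} of $\nu$.

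\section{The central limit theorem}\label{sect-main}

\subsection{Definition of the limit}

\begin{defn}\label{def-sel}
A \emph{selection} for $m$ consists of a filtered probability space $(\Omega,(\cG_s),\P)$ satisfying the usual conditions, an $\cO(m)$-valued random flow $\mu$, and a continuous random field $Z$ on $[0,T]\times\cO(m)$, such that:

\no{\rm (i)} the process $(\mu_s)$ is adapted;

\no{\rm (ii)} $Z_0$ is a centered Gaussian field, with $\E[Z_0(\nu)Z_0(\nu')]={\rm Cov}_m\big(v^\nu(0,\cdot),v^{\nu'}(0,\cdot)\big)$;

\no{\rm (iii)} the processes $Z(\nu)$ are martingales, with
$$
d\la Z(\nu),Z(\nu')\ra_s=\Big(\int_\T\big(\sigma\pa_xv^\nu_1\cdot\sigma\pa_xv_1^{\nu'}\big)(s,x)\,\mu_s(dx,1)\Big)ds .
$$
We define $\Gamma(m):=\sup\E[Z_T(\mu)]$, where the supremum is over all selections.
\end{defn}

Each $Z_T(\nu)$ has mean zero, but the field is evaluated at the random index $\mu$. By (i), the planner may use the fluctuations observed up to time $s$ only to choose among optimal flows with the same past as the current one.

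\subsection{Some compactness results}

The four lemmas of this subsection are proved in Appendix \ref{app}. Let $\gamma:=\kappa/4$ and
$$
|k|_\gamma:=\sup_s|k_s|_H+\sup_{0<h<T}h^{-\gamma}\int_0^{T-h}|k_{s+h}-k_s|_Hds,\qquad [v]:=|v|_\infty+|\pa_xv_1|_\infty .
$$
Let $\Theta_R:=\{(\beta,k):|\beta|_\gamma+|k|_\gamma\le R\}$, and let $\cV_R$ be the closure of $\{v^{\beta,k}:(\beta,k)\in\Theta_R\}$ for $[\,\cdot\,]$.

\begin{lem}\label{lem-class}
In Proposition \ref{prop-adj}, if $|q|_\gamma\le R_0$, then $(\beta^\mu,k)\in\Theta_R$ for some $R$ depending only on $R_0$ and the data. In particular, there is one $R$ such that $(\beta^\nu,k^\nu)\in\Theta_R$ for all optimal flows $\nu$.
\end{lem}

\begin{lem}\label{lem-entropy}
There is $\eta\in(0,1)$ such that, for all $R$ and $\e>0$, the set $\cV_R$ is covered by at most $\exp(C_R\,\e^{-2+2\eta})$ balls of radius $\e$ for $[\,\cdot\,]$. In particular, $\cV_R$ is compact.
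\end{lem}

The exponent is smaller than $2$ in every dimension, which is what chaining requires. For a system starting from $m$, define the fluctuation field
\begin{equation}\label{ZN}
Z^N_s(v):=\sqrt N\la v(0,\cdot),\mu^N_{0-}-m\ra+\frac1{\sqrt N}\sum_{i=1}^N\int_0^sI^i_r\,\pa_xv_1(r,X^i_r)\cdot\sigma(r,X^i_r)dW^i_r .
\end{equation}

\begin{lem}\label{lem-chain}
$Z^N$ has a continuous version on $[0,T]\times\cV_R$, and the laws of these versions are tight. Moreover, for $\delta>0$,
$$
\E\Big[\sup_{s,\ v\in\cV_R}|Z^N_s(v)|^2\Big]\le C_R,\qquad
\E\Big[\sup_{s,\ v,v'\in\cV_R,\ [v-v']\le\delta}|Z^N_s(v)-Z^N_s(v')|\Big]\le C_R\,\delta^\eta .
$$
This remains true if the $(X^i,I^i)$ in the stochastic integrals are arbitrary progressively measurable $\bS$-valued processes. The same bounds hold for the field of any selection, with the distance $[v^\nu-v^{\nu'}]$.
\end{lem}

\begin{lem}\label{lem-stab}
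Let $m^j\to m$, and let $\mu^j\in\cM(m^j)$ converge to $\nu\in\cO(m)$. Let $(\beta^{\mu^j},k^j)\in\Theta_R$, with frozen value $v^j$, satisfy
$$
\lla k^j,\mu^j\rra=\la v^j(0,\cdot),m^j\ra\qquad\mbox{and}\qquad k^j-D\Phi(\mu^j)-\Lambda(\mu^j,v^j)\to0\ \mbox{ in }L^1(\lambda;H).
$$
Then $[v^j-v^\nu]\to0$. In particular, $\nu\mapsto v^\nu$ is continuous on $\cO(m)$.
\end{lem}

\subsection{Rate of convergence}

We first bound the reward of an arbitrary particle system, path by path.

\begin{prop}\label{prop-upper}
There are constants $R,C$ with the following property. For every $N$-particle system starting from $m$, there is an event $E_N$ of probability at least $1-C/N$, on which one can find $\mu\in\cM(m)$ and $k$ such that $(\beta^\mu,k)\in\Theta_R$ and, with $v=v^{\beta^\mu,k}$,
\begin{gather}
\lla k,\mu\rra=\la v(0,\cdot),m\ra,\qquad |k_s-D\Phi(\mu)_s-\Lambda_s(\mu,v)|_H\le C\|\mu^N_s-\mu_s\|^\kappa,\label{approxadj}\\
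\Phi(\mu^N)-\Phi(\mu)+\int\|\mu^N_s-\mu_s\|^{1+\kappa}\lambda(ds)\le\frac{Z^N_T(v)}{\sqrt N}.\label{key}
\end{gather}
\end{prop}

The flow $\mu$ depends on the whole realization, and we shall not need it to be measurable.

\medskip
\proof {\it Step 1.} The map $x\mapsto\delta_{(x,1)}\in H^*$ is $C^2$. By It\^o's formula, $\mu^N$ is the sum of a process with total variation at most $C$ and of a continuous $H^*$-valued martingale $M$, with $\E\|M_s-M_r\|^8\le C|s-r|^4N^{-4}$. Let $E_N$ be the event that the $C^{1/4}$ seminorm of $M$ is at most $1$. Kolmogorov's criterion gives $\P(E_N^c)\le C/N$. On $E_N$,
\begin{equation}\label{besov}
\int_0^{T-h}\|\mu^N_{s+h}-\mu^N_s\|ds\le Ch^{1/4},\qquad 0<h<T.
\end{equation}

Next, average \eqref{ito} over the particles. For fixed $(\beta,k)$ and $v=v^{\beta,k}$, we get a.s.
\begin{equation}\label{dual}
\lla k,\mu^N\rra-\la v(0,\cdot),m\ra\le\frac{Z^N_T(v)}{\sqrt N}+\int_0^T\!\!\int_\T\big[b(s,x,\mu^N_s)-\beta_s(x)\big]\cdot\pa_xv_1(s,x)\,\mu^N_s(dx,1)ds .
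\end{equation}
Each $\Theta_R$ is separable for the $L^1(\lambda)$ distance, and both sides are continuous for this distance, by Lemmas \ref{lem-frozen} and \ref{lem-chain}. After removing a null set from $E_N$, we may thus assume that \eqref{dual} holds on $E_N$ for all $(\beta,k)\in\bigcup_R\Theta_R$ simultaneously.

{\it Step 2.} Fix an outcome in $E_N$. Let $\Psi:=\|\cdot\|^{1+\kappa}$ on $H^*$. Its derivative $D\Psi:H^*\to H$ is $\kappa$-H\"older continuous, and $\la D\Psi(z),z\ra=(1+\kappa)\Psi(z)$. Let $w\ge0$ be a deterministic weight on $[0,T]$, Lipschitz continuous on $[0,T)$, to be chosen below. Let $\mu$ maximize
$$
\Phi(\mu)-\int w_s\Psi(\mu^N_s-\mu_s)\lambda(ds)
$$
over the compact set $\cM(m)$, and write $z:=\mu^N-\mu$. Then \eqref{foc} holds with
$$q:=D\Phi(\mu)+wD\Psi(z).$$
Let $(k,v)$ be given by Proposition \ref{prop-adj}. By \eqref{besov}, the bounded variation of $\mu$, and Jensen's inequality, $|q|_\gamma$ is bounded in terms of $w$ and the data. Lemma \ref{lem-class} provides $R$, and \eqref{approxadj} follows from \eqref{adjoint}.

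Apply \eqref{dual} to $(\beta^\mu,k)$, and use \eqref{adjoint}. With $\Delta b_s:=b(s,\cdot,\mu^N_s)-b(s,\cdot,\mu_s)$, this gives
$$
\lla q,z\rra\le\frac{Z^N_T(v)}{\sqrt N}+\int_0^Te_s\,ds,
$$
where
$$
e_s:=\int_\T\Delta b_s\cdot\pa_xv_1\,z_s(dx,1)+\int_\T\big[\Delta b_s-\la\delta_mb(s,x,\mu_s,\cdot),z_s\ra\big]\cdot\pa_xv_1\,\mu_s(dx,1).
$$
We have $|\Delta b_s|_{C^1}\le C\|z_s\|$, and the bracket is at most $C\|z_s\|^2$. Hence \eqref{interp} yields
$$|e_s|\le C|\pa_xv_1(s,\cdot)|_{C^{1/2}}\Psi(z_s).$$
Since $|q_s|_H\le C(1+w_s)$, the bound on $k$ in Proposition \ref{prop-adj} and \eqref{causal} show that
$$|\pa_xv_1(s,\cdot)|_{C^{1/2}}\le C\big(1+w_T+|w|_{L^{p_0}(s,T)}\big).$$
Together with \eqref{taylor}, we obtain, for a constant $C_0$ which does not depend on $w$,
\begin{align*}
\Phi(\mu^N)-\Phi(\mu)+\int w_s\Psi(z_s)\lambda(ds)\le{}&\frac{Z^N_T(v)}{\sqrt N}+C_0\Psi(z_T)\\
&+C_0\int_0^T\big(1+w_T+|w|_{L^{p_0}(s,T)}\big)\Psi(z_s)ds .
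\end{align*}
Take $w_T:=C_0+1$, and $w_s:=c_1e^{c_2(T-s)}$ for $s<T$. Then $|w|_{L^{p_0}(s,T)}\le(p_0c_2)^{-1/p_0}w_s$. We choose $c_2$ so that $C_0(p_0c_2)^{-1/p_0}\le\frac12$, and $c_1:=2+2C_0(1+w_T)$. This proves \eqref{key}. \qed

For the lower bound, the particles use a common optimal rule independently of each other.

\begin{prop}\label{prop-lower}
Fix $\nu\in\cO(m)$ and a rule which generates it. Consider the system starting from $m$ in which $\tau^i$ is obtained by applying this rule to $(Y^i_{0-},W^i)$, with independent randomizations. Let $\bar Y^i$ solve the SDE in \eqref{particles} with $\nu$ in place of $\mu^N$, and let $\bar Z^{N,\nu}$ be the field \eqref{ZN} built from the $\bar Y^i$. Then
$$
\E\Big|\Phi(\mu^N)-V(0,m)-\frac{\bar Z^{N,\nu}_T(v^\nu)}{\sqrt N}\Big|\le\frac CN .
$$
\end{prop}

\proof Write $k=k^\nu$. The $\bar Y^i$ are independent, and their empirical flow $\bar\mu^N$ has mean $\nu$. As $H^*$ is a Hilbert space, $\E\|\bar\mu^N_s-\nu_s\|^4\le CN^{-2}$. Since $\|\mu^N_s-\bar\mu^N_s\|\le\frac CN\sum_i|X^i_s-\bar X^i_s|$, Gronwall's lemma gives $\E\|\mu^N_s-\nu_s\|^4\le CN^{-2}$.

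Let $\Xi^i$ be the process $\Xi^k$ of the particle $\bar Y^i$. By independence and \eqref{volterra}, $\frac1N\sum_i\Xi^i_s$ is within $CN^{-1/2}$ of $k_s-D\Phi(\nu)_s$ in $L^2(\P;H)$. Applying \eqref{linear} to each particle with $\mu'=\mu^N$, we get
$$
\lla k,\mu^N-\bar\mu^N\rra=\lla k-D\Phi(\nu),\mu^N-\nu\rra+O(1/N)\quad\mbox{in }L^1(\P).
$$
By \eqref{taylor}, this means that $\Phi(\mu^N)-\Phi(\nu)=\lla k,\bar\mu^N-\nu\rra+O(1/N)$ in $L^1(\P)$. Finally, by \eqref{adjoint}, the process $A$ in \eqref{ito} vanishes for each $\bar Y^i$. Hence $\lla k,\bar\mu^N-\nu\rra=N^{-1/2}\bar Z^{N,\nu}_T(v^\nu)$. \qed

\begin{thm}\label{thm-rate}
There is a constant $C$ such that, for all $N\ge1$, $t\in[0,T]$, $\by\in\bS^N$ and $m\in\cP(\bS)$,
$$
-\frac CN\le V^N(t,\by)-V(t,m_\by)\le\frac C{\sqrt N},\qquad
-\frac CN\le\bar V^N(m)-V(0,m)\le\frac C{\sqrt N}.
$$
\end{thm}

\proof By \eqref{key}, every system starting from $m$ satisfies $\Phi(\mu^N)\le V(0,m)+N^{-1/2}\sup_{\cV_R}|Z^N_T|$ on $E_N$. Since $\Phi$ is bounded, the upper bounds follow from Lemma \ref{lem-chain}. The lower bounds follow from Proposition \ref{prop-lower}, because $\bar Z^{N,\nu}_T(v^\nu)$ is centered. \qed

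\subsection{Identification of the correction}

\begin{thm}\label{thm-clt}
For every $m\in\cP(\bS)$,
$$
\lim_{N\to\infty}\sqrt N\big(\bar V^N(m)-V(0,m)\big)=\Gamma(m).
$$
Moreover, consider systems with i.i.d.\ initial states of law $m$ such that $\E\Phi(\mu^N)\ge\bar V^N(m)-o(N^{-1/2})$. Then the laws of $\mu^N$ are tight for $\varrho$, and each limit point is the law of $\mu$ in a selection which attains $\Gamma(m)$.
\end{thm}

\proof Write $\cO=\cO(m)$ and $V=V(0,m)$. Take $R$ large enough for both Lemma \ref{lem-class} and Proposition \ref{prop-upper}.

{\it Step 1: upper bound.} Take systems as in the statement, and let $(\mu,k,v)$ be given by Proposition \ref{prop-upper}. On $E_N$,
$$
0\le V-\Phi(\mu)+\int\|\mu^N_s-\mu_s\|^{1+\kappa}\lambda(ds)\le V-\Phi(\mu^N)+\frac{\sup_{\cV_R}|Z^N_T|}{\sqrt N}=:\e_N .
$$
By Theorem \ref{thm-rate} and Lemma \ref{lem-chain}, $\E[\e_N\1_{E_N}]\to0$. Let $\nu^N$ be a measurable nearest point to $\mu^N$ in $\cO$. Since $\cM(m)$ is compact, $\varrho(\mu^N,\nu^N)\to0$ in probability.

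For each $\delta>0$ there is $\delta'>0$ such that $[v-v^{\nu^N}]\le\delta$ on $E_N\cap\{\e_N\le\delta'\}$. Otherwise there is a sequence of outcomes with $\e_N\to0$ along which this fails. Along a subsequence, $\mu$, $\mu^N$ and $\nu^N$ have a common limit $\nu\in\cO$. By \eqref{approxadj} and Lemma \ref{lem-stab}, both $v$ and $v^{\nu^N}$ then converge to $v^\nu$, a contradiction. Consequently, \eqref{key} and Lemma \ref{lem-chain} give
\begin{equation}\label{upper}
\sqrt N\big(\E\Phi(\mu^N)-V\big)\le\E\big[Z^N_T(v^{\nu^N})\big]+o(1).
\end{equation}

The pairs formed by $\nu^N$ and the field $(s,\nu)\mapsto Z^N_s(v^\nu)$ are tight in $\cO\times C([0,T]\times\cO)$. Let $(\mu^*,Z)$ be a limit in law along a subsequence. Give it the usual augmentation of the filtration generated by $Z$ and $\int_0^\cdot\mu^*_rdr$. Then $\mu^*$ is adapted, because flows are right continuous and $\mu^*_T$ is determined by $\mu^*_{T-}$. Definition \ref{def-sel} (ii) follows from the classical central limit theorem. Property (iii) holds for $Z^N$ with $\mu^N$ in place of $\mu$. It passes to the limit, since the functions $\pa_xv^\nu_1$ are continuous and all moments of $Z^N_s(v^\nu)$ are bounded. So $(\mu^*,Z)$ is a selection. By uniform integrability, the right side of \eqref{upper} converges to $\E[Z_T(\mu^*)]\le\Gamma(m)$ along the subsequence.

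Both assertions will therefore follow if we prove that $\liminf_N\sqrt N(\bar V^N(m)-V)\ge\Gamma(m)$.

{\it Step 2: reduction to finitely many decisions.} Fix a selection $(\mu,Z)$ and $\delta>0$. Choose $\nu^1,\dots,\nu^L\in\cO$ and a continuous partition of unity $\chi=(\chi_1,\dots,\chi_L)$ on $\cO$, such that $[v^\nu-v^{\nu^l}]\le\delta$ whenever $\chi_l(\nu)>0$. Put $\bZ:=(Z(\nu^l))_{l\le L}$. By Lemma \ref{lem-chain},
\begin{equation}\label{finite-dim}
\E[Z_T(\mu)]\le\E[\chi(\mu)\cdot\bZ_T]+C\delta^\eta .
\end{equation}
Write $d\la\bZ\ra_s=c_s(\mu)ds$, where the bounded matrix $c_s(\mu)$ is given by Definition \ref{def-sel} (iii) and depends only on $\mu_s$. On an extension of the space, $\bZ=\bZ_0+\int_0^\cdot c_s(\mu)^{1/2}dB_s$ for a Brownian motion $B$ on $[0,2T]$.

We now shift the noise by one time step. Let $h:=T/K$, $s_j:=jh$, and
$$
\zeta_j:=\bZ_0+\int_h^{s_j+h}c_{r-h}(\mu)^{1/2}dB_r,\qquad \Sigma_j(\nu):=\int_{s_j}^{s_{j+1}}c_s(\nu)ds .
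$$
Since translations are continuous in $L^2$, we may fix $K$ such that $\E|\zeta_K-\bZ_T|\le\delta$. Both $\zeta_j$ and the restriction of $\mu$ to $[0,s_{j+1})$ are $\cG_{s_{j+1}}$-measurable. Given this $\sigma$-field, $\zeta_{j+1}-\zeta_j$ is centered Gaussian with covariance $\Sigma_j(\mu)$.

Let $G$ be a standard Gaussian vector in $\R^L$. For $\cT\subset\cO$, $\nu\in\cT$ and $z\in\R^L$, define $u^\cT_K(\nu,z):=\chi(\nu)\cdot z$ and, backwards in $j$,
\begin{equation}\label{DP}
u^\cT_j(\nu,z):=\sup\Big\{\E\,u^\cT_{j+1}\big(\nu',z+\Sigma_j(\nu')^{1/2}G\big):\ \nu'\in\cT,\ \nu'=\nu\mbox{ on }[0,s_j)\Big\}.
\end{equation}
The function $u^\cT_j$ is $1$-Lipschitz in $z$, bounded by $|z|+C_L$, and depends on $\nu$ only through its restriction to $[0,s_j)$. In particular we may write $u^\cT_0(z)$. By compactness and induction, $u^\cO_j$ is upper semicontinuous, and the supremum defining it is attained. The previous paragraph shows that $\E\,u^\cO_{j+1}(\mu,\zeta_{j+1})\le\E\,u^\cO_j(\mu,\zeta_j)$. Hence $\E[\chi(\mu)\cdot\zeta_K]\le\E\,u^\cO_0(\bZ_0)$.

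There is a nonempty countable set $\cT_\infty\subset\cO$ which contains a maximizer for $u^\cO_j(\nu,z)$ for all $j<K$, $\nu\in\cT_\infty$ and $z\in\mathbb Q^L$: start from one flow and add maximizers repeatedly. By backward induction, $u^{\cT_\infty}_j=u^\cO_j$ on $\cT_\infty\times\R^L$. If finite sets $\cT$ increase to $\cT_\infty$, then $u^\cT_j$ increases to $u^{\cT_\infty}_j$, by monotone convergence. Recalling \eqref{finite-dim}, we can thus fix a finite set $\cT\subset\cO$ such that
\begin{equation}\label{finite-tree}
\E[Z_T(\mu)]\le\E\,u^\cT_0(\bZ_0)+2\delta+C\delta^\eta .
\end{equation}

{\it Step 3: implementation by the particles.} For each $j$ and each $\nu\in\cT$, choose a rule on $[s_j,s_{j+1})$ which generates $\nu$ on this interval from $\nu_{s_j-}$. It uses the state at time $s_j-$, the increments of $W$, and a new uniform variable. We make the same choice for flows which agree on $[0,s_{j+1})$. Applying these rules successively, with the dynamics frozen at $\nu$, we get a rule $\tau^\nu$ which generates $\nu$, and
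$$\tau^\nu\wedge s_j=\tau^{\nu'}\wedge s_j\quad\mbox{whenever }\nu=\nu'\mbox{ on }[0,s_j).$$

Take $N$ independent copies of the initial state, the Brownian motion and the uniform variables. On this space we have, for each $\nu\in\cT$, the system of Proposition \ref{prop-lower}. Put $\bZ^{N,\nu}:=(\bar Z^{N,\nu}(v^{\nu^l}))_{l\le L}$. Starting from any $\hat\nu_0\in\cT$, let $\hat\nu_{j+1}$ be the first maximizer in \eqref{DP} at the point $(\hat\nu_j,\bZ^{N,\hat\nu_j}_{s_j})$, and set $\hat\nu:=\hat\nu_K$. Then $\hat\nu_{j+1}$ is $\cF_{s_j}$-measurable and agrees with $\hat\nu$ on $[0,s_{j+1})$.

Let particle $i$ stop according to $\tau^{\hat\nu}$. By the consistency of the rules, these are stopping times. By pathwise uniqueness, the resulting system coincides on $\{\hat\nu=\nu\}$ with the system associated with $\nu$. As $\cT$ is finite, Proposition \ref{prop-lower} gives
\begin{equation}\label{lower1}
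\sqrt N\big(\bar V^N(m)-V\big)\ge\E\big[\bar Z^{N,\hat\nu}_T(v^{\hat\nu})\big]-o(1).
\end{equation}
The field $\bar Z^{N,\hat\nu}$ has the form \eqref{ZN}, with adapted integrands. By Lemma \ref{lem-chain}, the last expectation is therefore at least $\E\,u^\cT_K(\hat\nu,\bZ^{N,\hat\nu}_T)-C\delta^\eta$.

Fix $\nu\in\cT$ and $j<K$. The quadratic variation of $\bZ^{N,\nu}$ over $[s_j,s_{j+1}]$ is bounded, and it converges in probability to $\Sigma_j(\nu)$ by the law of large numbers. Using the complex exponential martingales, we see that the conditional characteristic function of $\bZ^{N,\nu}_{s_{j+1}}-\bZ^{N,\nu}_{s_j}$ given $\cF_{s_j}$ converges in probability to that of $\Sigma_j(\nu)^{1/2}G$. The conditional second moments are bounded, so the $1$-Wasserstein distance between the two laws tends to $0$ in $L^1(\P)$. By the choice of $\hat\nu_{j+1}$, it follows that
$$
\E\,u^\cT_{j+1}\big(\hat\nu,\bZ^{N,\hat\nu}_{s_{j+1}}\big)-\E\,u^\cT_j\big(\hat\nu,\bZ^{N,\hat\nu}_{s_j}\big)\longrightarrow0 .
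$$
Moreover, $\bZ^{N,\nu}_0$ does not depend on $\nu$, is bounded in $L^2$, and converges in law to $\bZ_0$. Summing over $j$ and using \eqref{finite-tree}, we obtain
\begin{equation}\label{lower2}
\liminf_{N\to\infty}\E\big[\bar Z^{N,\hat\nu}_T(v^{\hat\nu})\big]\ge\E[Z_T(\mu)]-2\delta-C\delta^\eta .
\end{equation}
Here $C$ does not depend on $\delta$ or on the selection. With \eqref{lower1}, this completes the proof. \qed

\subsection{Differentiability of the value function}

We say that $V(t,\cdot)$ is \emph{differentiable at $m$} if $\e\mapsto V(t,(1+\e\f)m)$ is differentiable at $0$, for every bounded measurable $\f$ with $\la\f,m\ra=0$. This holds whenever $V(t,\cdot)$ has a linear functional derivative.

\begin{prop}\label{prop-deriv}
For all such $m$ and $\f$,
$$
\lim_{\e\downarrow0}\frac{V(0,(1+\e\f)m)-V(0,m)}\e=\max_{\nu\in\cO(m)}\la v^\nu(0,\cdot)\f,m\ra .
$$
Thus $V(0,\cdot)$ is differentiable at $m$ if and only if $(v^\nu-v^{\nu'})(0,\cdot)$ is $m$-a.e.\ constant for all $\nu,\nu'\in\cO(m)$.
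\end{prop}

\proof Assume $|\f|\le1$, and set $m_\e:=(1+\e\f)m$. For $|\e|,|\e'|\le\frac12$, the measure $m_{\e'}$ is a mixture of $m_\e$ and one of $m_{\pm1}$, the latter having weight at most $2|\e'-\e|$. By \eqref{mixture}, \eqref{adjoint} and \eqref{taylor},
$$
V(0,m_{\e'})\ge V(0,m_\e)+(\e'-\e)\la v^\nu(0,\cdot)\f,m\ra-C|\e'-\e|^2,\qquad\nu\in\cO(m_\e).
$$
The case $\e=0$ gives the lower bound. For the upper bound take $\e'=0$ and $\nu=\nu^\e\in\cO(m_\e)$. By reweighting the initial state, we see that $\nu^\e$ is within $C\e$ of $\cM(m)$ and that $V(0,m_\e)\to V(0,m)$. So the flows $\nu^\e$ accumulate in $\cO(m)$ as $\e\to0$, and Lemma \ref{lem-stab} concludes the proof of the formula. The last claim follows by applying it to $\f$ and $-\f$. \qed

Let $s\in[0,T)$, and let $\nu,\nu'\in\cO(m)$ agree on $[0,s)$. With $\bar v:=v^\nu-v^{\nu'}$, define
\begin{equation}\label{Ddef}
D(s,\nu,\nu'):={\rm Var}_m\big(\bar v(0,\cdot)\big)+\int_0^s\!\!\int_\T|\sigma\pa_x\bar v_1|^2(r,x)\,\nu_r(dx,1)dr .
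\end{equation}

\begin{thm}\label{thm-diff}
For $m\in\cP(\bS)$, the following are equivalent:

\no{\rm (i)} $\bar V^N(m)-V(0,m)=o(N^{-1/2})$, that is, $\Gamma(m)=0$;

\no{\rm (ii)} $D(s,\nu,\nu')=0$ for all $(s,\nu,\nu')$ as above;

\no{\rm (iii)} $V(s,\cdot)$ is differentiable at $\nu_{s-}$, for all $s\in[0,T)$ and $\nu\in\cO(m)$.
\end{thm}

\proof (i)$\Rightarrow$(ii). For a deterministic optimal flow, Definition \ref{def-sel} describes a Gaussian field with independent increments in time, which has a continuous version by Lemma \ref{lem-entropy}. Run the field of $\nu$ up to time $s$. Then continue with $\nu$ if $Z_s(\nu)\ge Z_s(\nu')$, and with $\nu'$ otherwise. This is a selection, and so
\begin{equation}\label{two}
\Gamma(m)\ge\E\max\{Z_s(\nu),Z_s(\nu')\}=\sqrt{D(s,\nu,\nu')/2\pi}.
\end{equation}

(ii)$\Rightarrow$(i). We return to Step 3 of the proof of Theorem \ref{thm-clt}. If $\nu,\nu'\in\cT$ agree on $[0,s_j)$ with $j<K$, the variance of $\bar Z^{N,\nu}_{s_j}(v^\nu)-\bar Z^{N,\nu'}_{s_j}(v^{\nu'})$ is $D(s_j,\nu,\nu')=0$. Hence the initial value of $\bar Z^{N,\hat\nu}(v^{\hat\nu})$ does not depend on $\hat\nu$, and its increment over $[s_j,s_{j+1}]$ is unchanged if $\hat\nu$ is replaced by the $\cF_{s_j}$-measurable flow $\hat\nu_{j+1}$. All these terms are centered. Thus $\E[\bar Z^{N,\hat\nu}_T(v^{\hat\nu})]=0$, and \eqref{lower2} gives $\Gamma(m)\le0$. Deterministic selections give $\Gamma(m)\ge0$.

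(ii)$\Leftrightarrow$(iii). By the uniqueness in Proposition \ref{prop-adj}, the adjoint state of the restriction of an optimal flow to $[s,T]$ is the restriction of its adjoint state. By dynamic programming and Proposition \ref{prop-deriv}, (iii) therefore means that $\bar v(s,\cdot)$ is $\nu_{s-}$-a.e.\ constant, for all triples $(s,\nu,\nu')$ as above.

Assume this, and apply it at all times $r\le s$. The case $r=0$ shows that the first term in \eqref{Ddef} vanishes. For a.e.\ $r$, the measure $\nu_r(\cdot,1)$ is absolutely continuous, since $\sigma$ is nondegenerate. The gradient of a $C^1$ function vanishes Lebesgue-a.e.\ on each level set, so the second term vanishes too.

Conversely, let $D(s,\nu,\nu')=0$. Then $k^\nu=k^{\nu'}$ a.e.\ on $[0,s)$, by \eqref{adjoint}. By pasting, choose policies for $\nu$ and $\nu'$ which coincide before $s$. Subtracting the two identities \eqref{ito}, in which $A\equiv0$, we find $\bar v(s,Y_{s-})=\bar v(0,Y_{0-})$. This is a.s.\ constant. \qed

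\section{Examples}\label{sect-ex}

\subsection{Concave criteria}

Assume that $b$ does not depend on $m$, and that $F(s,\cdot)$ and $g$ are concave. This includes the criteria $\f(\E[\psi(X_T)])$ of \cite[\S4.2]{TTZ2} with smooth periodic $\psi$ and smooth concave $\f$. For $\nu\in\cO(m)$ we have $k^\nu=D\Phi(\nu)$, so concavity and \eqref{dual} give
$$\Phi(\mu^N)-\Phi(\nu)\le\lla k^\nu,\mu^N-\nu\rra\le N^{-1/2}Z^N_T(v^\nu).$$
The right side is centered. Hence $-C/N\le\bar V^N(m)-V(0,m)\le0$, and $\Gamma\equiv0$. By Theorem \ref{thm-diff}, $V(t,\cdot)$ is differentiable at every $m$. Its derivative is an adjoint state, which is $C^1$ in $x$ across the stopping boundary.

\subsection{Two optimal flows}

Suppose that $\cO(m)=\{\nu,\nu'\}$, and let $s$ be the largest time such that the two flows agree on $[0,s)$. In any selection, $\mu$ is $\cG_s$-measurable, by right continuity of the filtration. So $\E[Z_T(\mu)]=\E[Z_s(\mu)]$, and equality holds in \eqref{two}:
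$$
\bar V^N(m)=V(0,m)+\sqrt{\frac{D(s,\nu,\nu')}{2\pi N}}+o\Big(\frac1{\sqrt N}\Big).
$$
The two terms in \eqref{Ddef} are the contributions of the initial sample and of the Brownian noise before the branching time.

\subsection{A continuum of optimal flows}

Let $b=0$, $\sigma={\rm Id}$, $g=0$, and
$$
f(s,x,m):=\ell(m)-3m(\T,0),\qquad \ell(m):=\int_\bS\cos(x_1)\,m(dx,di).
$$
Let $m$ be the uniform law on $\T\times\{1\}$. Let $U$ be the stationary Ornstein--Uhlenbeck process $dU_s=-\frac12U_sds+2^{-1/2}dB_s$, where $U_0$ is centered Gaussian with variance $\frac12$.

\begin{prop}
We have $V(0,m)=0$ and $\Gamma(m)=\sup_\rho\E\int_0^\rho U_sds$, where $\rho$ ranges over stopping times bounded by $T$. Moreover,
$$\liminf_{N\to\infty}\sqrt N\sup_\by\big(V^N(0,\by)-V(0,m_\by)\big)>0.$$
In particular, both upper bounds in Theorem \ref{thm-rate} are sharp in every dimension.
\end{prop}

\proof Consider a policy whose initial law $m'$ is carried by $\T\times\{1\}$, and let $p_s:=\P(\tau>s)$. Comparing with the unstopped process gives $|\ell(\mu_s)-e^{-s/2}\ell(m')|\le2(1-p_s)$. Therefore
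\begin{equation}\label{exbound}
F(s,\mu_s)\le p_se^{-s/2}\ell(m')-p_s(1-p_s),\qquad V(0,m')=2(1-e^{-T/2})\ell(m')^+,
\end{equation}
the value being attained by $\tau=0$ or $\tau=T$. For $m'=m$, the optimal flows are exactly the flows $\nu^r$ of the deterministic times $\tau=r\in[0,T]$.

Up to functions of time, $k^{\nu^r}_s(x,i)$ equals $3i+\cos x_1$ for $s<r$, and $-3i$ for $r\le s<T$. The time $r$ is optimal in the frozen problem from every earlier starting point. So, again up to a function of time,
$$v^{\nu^r}_1(s,x)=a_r(s)\cos x_1,\qquad a_r(s):=2\big(1-e^{-(r-s)^+/2}\big).$$
In a selection, $\mu=\nu^\rho$ for a stopping time $\rho$. On an extension of the space, the field has the form
$$Z_s(\nu^r)=a_r(0)U_0+2^{-1/2}\int_0^{s\wedge\rho}a_r(s')dB_{s'} .$$
Conversely, every stopping time defines a selection in this way. Integration by parts gives $Z_T(\nu^\rho)=\int_0^\rho U_sds$, which proves the formula for $\Gamma(m)$.

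Given $U_0=u$, the value of this stopping problem is continuous in $u$ and is at least $2(1-e^{-T/2})u^+$. It is positive at $u=0$: stop at $T/2$ if $U_{T/2}<0$, and at $T$ otherwise. Hence $\Gamma(m)>2(1-e^{-T/2})\E[U_0^+]$. By \eqref{exbound}, the right side is the limit of $\sqrt N\,\E V(0,\mu^N_{0-})$ for i.i.d.\ initial states. The last claims now follow from Theorem \ref{thm-clt}, by conditioning on these states. \qed

By Theorem \ref{thm-clt}, optimally stopped particles in this example stop asymptotically all together, at a time which is optimal for the Ornstein--Uhlenbeck problem. This time is not deterministic, since $\Gamma(m)>0$. So the limiting flow is random, although there is no common noise.

\begin{rem}{\rm
In Theorem \ref{thm-diff} (i), no better power of $N$ holds in general, even if the optimal flow is unique. In the last example take $T=2$, and add $(1-s)^{2j-1}$ to $f$ for an integer $j\ge1$. As in \eqref{exbound}, the only optimal time is then $\tau=1$. Stop all particles at time $1+h$ if $\ell(\mu^N_1)>0$, and at time $1$ otherwise. For some $c>0$, this earns at least $V(0,m)+chN^{-1/2}-h^{2j}$. Optimizing over $h$ gives $\bar V^N(m)-V(0,m)\ge c_jN^{-\frac12-\frac1{4j-2}}$ with $c_j>0$. \qed}
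\end{rem}

\appendix
\section{Technical results}\label{app}

\no{\bf Proof of Lemma \ref{lem-frozen}.} (i) We use the classical penalization; see Bensoussan \& Lions \cite{BL}. The function $\phi:=k(\cdot,1)-k(\cdot,0)+\cL^\beta v_0$ is bounded. Let $u^\e$ solve
$$-(\pa_t+\cL^\beta)u^\e=\phi+(u^\e)^-/\e,\qquad u^\e(T,\cdot)=0.$$
Comparison with the constant $-\e|\phi|_\infty$ gives $(u^\e)^-/\e\le|\phi|_\infty$. By the parabolic $L^p$ estimates \cite[Chapter IV, \S9]{LSU}, the $u^\e$ are bounded in every $W^{1,2}_p$. A limit $u$ solves $\min\{-(\pa_t+\cL^\beta)u-\phi,u\}=0$ a.e., and the It\^o--Krylov formula shows that $u=v_1-v_0$.

The derivatives of $u$ vanish a.e.\ on $\{u=0\}$, so $-(\pa_t+\cL^\beta)u=\phi\1_{\{u>0\}}$. Hence the $W^{1,2}_p$ norm of $u$ on $(s,T)\times\T$ is at most $C_{p,R}$ times the $L^p$ norm of $\phi$ there. Extend $u$ by zero after $T$. The parabolic Sobolev embedding bounds $\pa_xu$ in $C^\alpha$ with $\alpha=1-(d+2)/p$, with a constant independent of $s$. The same bounds for $v_0$ follow from its definition. This proves the H\"older estimate, and the choice $p=p_0$ gives \eqref{causal}.

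(ii) Let $\Delta$ denote the supremum in the statement. Let $X,X'$ start from $(s,x)$, with drifts $\beta,\beta'$ and the same Brownian motion. Put $Q(r,\cdot):=\int_r^T(\beta_{r'}-\beta'_{r'})dr'$. By It\^o's formula,
$$
\int_s^r(\beta-\beta')(X')dr'=Q(s,x)-Q(r,X'_r)+\int_s^r\cL^{\beta'}Q\,dr'+\int_s^r\pa_xQ\,\sigma dW .
$$
The supremum in $r$ of the right side has $L^2$ norm at most $C\Delta$. Gronwall's lemma then gives $\E\sup_r|X_r-X'_r|^2\le C\Delta^2$. The same identity bounds $\sup_r|\int_s^r(k-k')(X',1)dr'|$ by $C\Delta$ in $L^2$, and the two obstacles differ by at most $\Delta$. Thus the two expected rewards of any stopping time differ by at most $C\Delta$. \qed

\bigskip
\no{\bf Proof of Lemma \ref{lem-class}.} Since $\mu$ has bounded variation, $\int_0^{T-h}\|\mu_{s+h}-\mu_s\|ds\le Ch$. So $|\beta^\mu|_\gamma+|D\Phi(\mu)|_\gamma\le C$. By Proposition \ref{prop-adj}, $\sup_s|k_s|_H\le CR_0$. Lemma \ref{lem-frozen} (i) with $\alpha=\frac12$ and \eqref{interp} give
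$$|\Lambda_s(\mu,v)-\Lambda_r(\mu,v)|_H\le CR_0\big(|s-r|^{1/4}+\|\mu_s-\mu_r\|^\kappa\big).$$
By Jensen's inequality, $|\Lambda(\mu,v)|_\gamma\le CR_0$, and hence $|k|_\gamma\le CR_0$. \qed

\bigskip
\no{\bf Proof of Lemma \ref{lem-entropy}.} Fix $\theta\in(\frac2{2+\gamma},1)$.

{\it Step 1.} Consider scalar functions $\f$ with $|\f|\le1$ and $\int_0^{T-h}|\f(s+h)-\f(s)|ds\le h^\gamma$ for all $h$. We claim that their primitives are covered by $\exp(C\e^{-\theta})$ uniform balls of radius $\e$. It suffices to treat small $\e$.

Let $h:=\e^{2/(2+\gamma)}\ge\e$, and cut $[0,T]$ into intervals of length $h$ and one remaining interval. For an interval $I$ of length $h$, let $\f_I$ be the mean of $\f$ on $I$. Then $\sum_I\int_I|\f-\f_I|\le2h^\gamma$. Thus at most $2h^\gamma/\e$ of them satisfy $\int_I|\f-\f_I|>\e$. Subdivide these, and the remaining interval, with mesh $\e$. The primitive of $\f$ is then within $\e$ of its linear interpolant, and the number of nodes is at most
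$$C\big(h^{-1}+h^{1+\gamma}\e^{-2}\big)\le C\e^{-2/(2+\gamma)}.$$
The nodes belong to a fixed set of $C/\e$ points. Specifying a node and the value there, up to $\e$, takes $C\log(1/\e)$ bits. This proves the claim.

{\it Step 2.} Let $(e_j)_{j\ge1}$ be the trigonometric orthonormal basis of $H$, ordered by frequency. Then $|e_j|_{C^2}\le Cj^{-(n-2)/d}=Cj^{-5}$. If $|k|_\gamma\le R$, each coordinate of $k/R$ is as in Step 1. Approximate the primitive and the terminal value of the $j$-th coordinate within $\e j^3$. The total error in $C^2$ is at most $C\e$, and the logarithm of the number of choices is at most $C_R\sum_j(\e j^3)^{-\theta}\le C_R\e^{-\theta}$. Do the same for $\beta$. By Lemma \ref{lem-frozen} (ii), $\cV_R$ splits into $\exp(C_R\e^{-\theta})$ sets of uniform diameter at most $\e$.

{\it Step 3.} By Lemma \ref{lem-frozen} (i) and interpolation, $[v-v']\le C_{\alpha,R}|v-v'|_\infty^{\alpha/(1+\alpha)}$ on $\cV_R$, for every $\alpha<1$. The entropy exponent for $[\,\cdot\,]$ is therefore at most $\theta(1+\alpha)/\alpha$. This is less than $2$ for $\alpha$ close to $1$. \qed

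\bigskip
\no{\bf Proof of Lemma \ref{lem-chain}.} The field is linear in $v$, and the quadratic variation of $Z^N(v)$ has density at most $C[v]^2$. The exponential martingale inequality, and Hoeffding's inequality for the initial term, give
$$\P\Big(\sup_s|Z^N_s(v)-Z^N_s(v')|>r[v-v']\Big)\le Ce^{-r^2/C},\qquad r>0.$$
The field of a selection satisfies the same bound. For fields with such increments, Dudley's chaining theorem \cite[\S2.2]{VW} provides a continuous version. It also bounds the $L^2$ norm of the modulus of continuity at scale $\delta$ by $C\int_0^\delta\sqrt{1+\log\mathcal N(\e)}\,d\e$, where $\mathcal N(\e)$ is the covering number of the index set. By Lemma \ref{lem-entropy}, this yields both estimates. For fixed $v$, the processes $Z^N(v)$ are tight by Kolmogorov's criterion. With the second estimate, this gives the tightness of the fields. \qed

\bigskip
\no{\bf Proof of Lemma \ref{lem-stab}.} Since $\cV_R$ is compact, it suffices to identify the limit $v$ of a convergent subsequence of $(v^j)$. Along it, $\beta^{\mu^j}\to\beta^\nu$ and $k^j\to k:=D\Phi(\nu)+\Lambda(\nu,v)$ in $L^1(\lambda)$. By Lemma \ref{lem-frozen} (ii), $v=v^{\beta^\nu,k}$. Moreover, $\lla k,\nu\rra=\la v(0,\cdot),m\ra$ by passing to the limit. So $(k,v)$ solves \eqref{adjoint} with $q=D\Phi(\nu)$, and $v=v^\nu$ by uniqueness. \qed

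\end{document}
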